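\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\chl}{chldim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{The exact homotopical dimension of some moduli spaces of stable Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
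Mondello bounded the homotopical dimension of an open union of strata of $\ol{\M}_{g,n}$ in terms of the number of rational components of its members. We show that, for the coarse space, every tail lowers this bound by one. For instance, the coarse space of stable Riemann surfaces of compact type has homotopical dimension exactly $4g-6+2n$, where the earlier bound was $5g-6+2n$. For $g\geq 8$ we find the exact dimension of all the spaces in Mondello's list, both as orbifolds and as coarse spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Harer \cite{Har} computed the virtual cohomological dimension of the moduli space $\M_{g,n}$ of smooth Riemann surfaces. Following Looijenga, Roth and Vakil \cite{RV} conjectured that several partial compactifications of $\M_{g,n}$ have affine stratifications with few strata, and deduced conjectural bounds for their homotopy types. Their examples are the spaces $\M^{ct}_{g,n}$ of surfaces of compact type, $\M^{rt}_{g,n}$ of surfaces with rational tails and $\M^{\leq k}_{g,n}$ of surfaces with at most $k$ rational components. The bounds were proved by Mondello, in a form that also covers the space $\M^{irr}_{g,n}$ of irreducible surfaces. We write $rc(\sigma)$ for the number of rational components of a topological type $\sigma$.

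\begin{theorem}[{\cite{Mon}}]\label{thm:mondello}
Let $\Ss$ be a nonempty open set of strata of $\ol{\M}_{g,n}$, possibly with a finite level structure. Then
\[
4g-4+n+\max_{\sigma\in\Ss}rc(\sigma)
\]
is an upper bound for the virtual homotopical dimension of the union of these strata if $n>0$, and for its virtual cohomological dimension if $n=0$.
\end{theorem}

We improve this bound and we decide when it is attained for the spaces above. We use the letter $\M$ for orbifolds and the letter $M$ for their coarse spaces.

A \emph{tail} of a stable surface is an irreducible component with exactly one special point. Let $t(\sigma)$ be the number of tails, where a smooth unmarked surface counts as two. Our main result (Theorem~\ref{thm:main}) replaces the number above by
\[
4g-4+n+\max_{\sigma\in\Ss}\big(rc(\sigma)-t(\sigma)\big).
\]
This bounds the cohomological dimension of the coarse space, with arbitrary local coefficients, and it bounds the homotopical dimension whenever it is at least $3$. It also bounds the virtual cohomological dimension of the orbifold as soon as $\Ss$ contains a surface with a nonseparating node. The statement for the coarse space holds at every finite level, if one counts only the tails on which the level structure is trivial.

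We complement the theorem with lower bounds. Let $\M^{(r)}_{g,n}$ be the space of stable surfaces of torus rank at most $r$, that is, whose dual graph has first Betti number at most $r$. Thus $\M^{(0)}_{g,n}=\M^{ct}_{g,n}$.

\begin{corollary}\label{cor:table}
Let $g\geq 2$, $n\geq 0$, $1\leq r\leq g$ and $0\leq k\leq 2g-2+n$. The last two columns of the following table are exact values.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & bound in & virtual cohomological & homotopical dimension\\
 & \cite{Mon} & dimension & of the coarse space\\
\hline
$\M^{ct}_{g,n}$ & $5g-6+2n$ & $5g-6+2n$ & $4g-6+2n$\\
$\M^{rt}_{g,n}$ & $4g-5+2n$ & $4g-5+2n$ & $4g-6+2n$ if $g\neq 2,4,6$\\
$\M^{(r)}_{g,n}$ & $5g-6+2n+r$ & $4g-6+2n+2r$ & $4g-6+2n+2r$\\
$\M^{irr}_{g,n}$, $g\geq 8$ & $4g-3+n$ & $4g-3+n$ & $4g-3+n$\\
$\M^{\leq k}_{g,n}$, $g\geq 8$ & $4g-4+n+k$ & $4g-4+n+k$ & $4g-4+n+k$
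\end{tabular}
\end{center}
\end{corollary}

For $n>0$, it follows that the first column is also the exact virtual homotopical dimension in every row but the third. The second row contains the exact homotopical dimension of the coarse spaces $M_g$ and $M_{g,1}$. In Appendix~\ref{app} we show that, in every genus, the bounds of the last two rows are attained at a suitable level.

The gain comes from a vanishing theorem of Church, Farb and Putman \cite{CFP}, whose rational version was found independently by Morita, Sakasai and Suzuki \cite{MSS}. Its rational consequences have been exploited by Bergstr\"om, Faber and Payne \cite[Proposition 2.1]{BFP} and, closest to our work, by Bradford \cite{Bra}. She shows, by a count over the leaves of the dual tree, that the rational compactly supported cohomology of $\M^{ct}_g$ begins exactly in degree $2g$. So the number $4g-6$ in the first row was known for rational cohomology. To control the homotopy type one must also control torsion, and this is affected by the singularities of the coarse space. As for lower bounds, Fullarton and Putman \cite{FP} found top-degree rational cohomology for smooth surfaces with level structure, and Chaudhuri \cite{Cha} proved that $\M_g^{\leq0}$ has cohomological excess at least $g-1$, using a constructible sheaf on the hyperelliptic locus. Our classes for $\M^{irr}_{g,n}$ and $\M^{\leq k}_{g,n}$ have constant coefficients and need no level structure.

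As in \cite{Mon}, we add one stratum at a time. The new point is to keep each tail together with the direction that smooths its node. A surface with a nonzero tangent vector has no automorphisms, so the integral form of \cite{CFP} applies, and Smith theory shows that the remaining finite quotients do not raise the dimension. For the lower bounds we use cells of real surfaces, chosen so that exactly one facet lies in a given missing stratum.

Some questions remain open. We do not compute the last two rows for $g\leq 7$ without a level structure, and for $g=2,4,6$ the last entry of the second row is only proved to be an upper bound. Our bound is not exact for every $\Ss$, as one sees by adding a single point to $M_{0,4}$. We make no claim about the affine stratifications themselves.

\section{Quotients by finite groups and by the circle}

The \emph{homotopical dimension} of a space is the least dimension of a CW-complex homotopy equivalent to it. For a pair $(X,A)$, let $\chl(X,A)$ be the least $D$ such that $H^i(X,A;\LL)=0$ for all $i>D$ and all local systems $\LL$ on $X$ of vector spaces over any field. The \emph{virtual cohomological dimension} of an orbifold is defined in the same way, using orbifold local systems of $\Q$-vector spaces.

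When a group acts on a CW-complex, we assume that the stabilizer of a cell fixes it pointwise. All our actions come from smooth proper actions on manifolds, so equivariant triangulations are available.

\begin{proposition}\label{prop:wall}
Let $X$ be a connected finite complex with $\chl(X)\leq D$. Then the cohomology of $X$ with coefficients in any local system of abelian groups vanishes above degree $D$. The homotopical dimension of $X$ is at most $\max\{D,3\}$, and at most $D$ if $X$ is simply connected.
\end{proposition}

\begin{proof}
Let $\pi=\pi_1(X)$ and let $i$ be the largest degree in which $H=H^i(X;\Z\pi)$ is nonzero. The cochain complex consists of finitely generated free modules, so it splits above degree $i$. Hence all local systems have zero cohomology above degree $i$, the module $H$ is finitely generated, and $H^i(X;\F\pi)=H\otimes\F$ for every field $\F$. A simple quotient of $H$ is a vector space over a prime field $\F$, so $H\otimes\F\neq0$ and $i\leq D$. The other assertions are \cite[Theorem E]{Wal} and \cite[Proposition 4C.1]{Hat}.
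\end{proof}

The next statement is classical Smith theory (see \cite[Chapter III]{Bre}). We give the proof because we need local coefficients.

\begin{proposition}\label{prop:smith}
Let a finite group $F$ act on a finite-dimensional CW-pair $(X,A)$, and let $\LL$ be a local system of vector spaces on $X/F$. If $H^i(X,A;\LL)=0$ for all $i>D$, then $H^i(X/F,A/F;\LL)=0$ for all $i>D$.
\end{proposition}

\begin{proof}
Let $C$ be the cellular cochain complex of $(X,A)$ with coefficients in $\LL$. The cochain complex of the quotient is $C^F$. In characteristic zero it is a direct summand of $C$. In characteristic $p$ it is a direct summand of $C^P$, where $P$ is a Sylow $p$-subgroup. By induction on $|P|$ we may thus assume that $F=\langle\gamma\rangle$ has order $p$.

Put $\rho=1-\gamma$ and let $C_0$ be the cochain complex of the fixed pair. The kernel of the restriction $C\to C_0$ is free over $\F_p[F]$ in each degree. So we have exact sequences
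\[
0\to\rho^{p-j}C\to C\to\rho^jC\oplus C_0\to0\quad(0<j<p),
\qquad
0\to\rho^{p-1}C\to C^F\to C_0\to0 .
\]
The first gives $H^i(\rho^jC)\oplus H^i(C_0)\cong H^{i+1}(\rho^{p-j}C)$ for $i>D$. By descending induction on $i$, all these groups vanish. The second sequence gives the claim.
\end{proof}

\begin{proposition}\label{prop:circle}
Let $S^1$ act smoothly on a manifold $U$, with finite stabilizers of bounded order, and let $\F$ be a field. If $H^i(U;\F)=0$ for all $i>D$, then $H^i(U/S^1;\F)=0$ for all $i\geq D$.
\end{proposition}

\begin{proof}
Choose a finite subgroup $F\subset S^1$ containing all stabilizers. Then $U/F\to U/S^1$ is a principal circle bundle. If $b$ is the largest degree with $H^b(U/S^1;\F)\neq0$, the Gysin sequence gives $H^{b+1}(U/F;\F)\neq0$. By Proposition~\ref{prop:smith}, $b+1\leq D$.
\end{proof}

\section{Moduli spaces of Riemann surfaces}

Let $\Sigma$ be a closed oriented surface of genus $g$ with $n$ marked points, where $2g-2+n>0$, and let $\Gamma_{g,n}$ be its pure mapping class group. The augmented Teichm\"uller space $\ol{\T}_{g,n}$ is the union of strata $\T_\sigma$ indexed by the multicurves $\sigma$ on $\Sigma$, including the empty one. The \emph{components} of $\sigma$ are the irreducible components of the surface obtained by pinching $\sigma$. If the component $v$ has geometric genus $h_v$ and its normalization has $m_v$ special points, then $\T_\sigma=\prod_v\T_{h_v,m_v}$.

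Fix a subgroup $\Gamma^\mu\subseteq\Gamma_{g,n}$ of finite index. The quotient $\ol{\T}_{g,n}/\Gamma^\mu$ is the coarse Deligne--Mumford compactification of level $\mu$; see \cite{HK}. An \emph{open set of strata} is a nonempty $\Gamma^\mu$-invariant set $\Ss$ of multicurves which is closed under erasing curves. We denote by $M_\sigma$ the image of $\T_\sigma$, and we put $M_\Ss=\bigcup_{\sigma\in\Ss}M_\sigma$. This is a connected quasi-projective variety, so it has the homotopy type of a finite complex.

\begin{definition}
A tail of a nonempty multicurve corresponds to a subsurface of $\Sigma$ with one boundary curve and no marked points. The tail is \emph{free} if $\Gamma^\mu$ contains every mapping class supported in this subsurface. If $n=1$, the empty multicurve has one tail, which is free if $\Gamma^\mu=\Gamma_{g,1}$. We let $t(\sigma)$ be the number of free tails of $\sigma$, with one exception: for $n=0$ we put $t(\emptyset)=2$ if $\Gamma^\mu=\Gamma_g$, and $t(\emptyset)=1$ otherwise.
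\end{definition}

We use two results on mapping class groups. The first is due to Harer, except that for $m=0$ the equivariant model is due to Aramayona and Mart\'inez-P\'erez.

\begin{theorem}[\cite{Har,AMP}]\label{thm:harer}
The space $\T_{h,m}$ is $\Gamma_{h,m}$-equivariantly homotopy equivalent to a cocompact CW-complex of dimension $m-3$ if $h=0$, of dimension $4h-4+m$ if $h,m>0$, and of dimension $4h-5$ if $m=0$. Moreover $H^{4h-5}(\Gamma_h;\Q\Gamma_h)\neq0$ for $h\geq2$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{CFP}}]\label{thm:cfp}
The mapping class group of a surface of genus $h\geq1$ with one boundary component has no integral cohomology in degrees $\geq4h-2$.
\end{theorem}

The statement in \cite{CFP} is for $h\geq2$. For $h=1$ the group is the braid group on three strands, which has the homology of a circle.

Let $L_h$ be the quotient by $\Gamma_{h,1}$ of the line bundle on $\T_{h,1}$ of tangent vectors at the marked point. Let $L_h^\times$ be the complement of the zero section, and let $U_h\subset L_h^\times$ be the set of unit vectors for an invariant metric. The group $\Gamma_{h,1}$ acts freely on nonzero vectors. So $U_h\simeq L_h^\times$ is a manifold and a classifying space for the group in Theorem~\ref{thm:cfp}. By the universal coefficient theorem,
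\begin{equation}\label{eq:U}
H^i(U_h;\F)=0\qquad\text{for all $i>4h-3$ and all fields $\F$.}
\end{equation}

\begin{proposition}\label{prop:tails}
Let $h\geq1$, and let $h\geq2$ in the statements about $M_h$.
\begin{itemize}
\item[(a)] The spaces $M_{h,1}\simeq L_h$ and $M_h$ are simply connected.
\item[(b)] $\chl(M_{h,1})\leq4h-4$ and $\chl(L_h,L_h^\times)\leq4h-2$.
\item[(c)] $\chl(M_h)\leq4h-6$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) This is well known. Let $T_1,\dots,T_{2h}$ be the Dehn twists along a chain of curves. By the chain relations \cite[\S4.4]{FM}, both $T_1T_2\cdots T_{2h}$ and $T_1^2T_2\cdots T_{2h}$ have finite order in $\Gamma_{h,1}$. So $T_1$ is a product of torsion elements. The conjugates of $T_1$ generate, so $\Gamma_{h,1}$ and its quotient $\Gamma_h$ are generated by elements that have fixed points in Teichm\"uller space. The claim follows from \cite{Arm}.

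(b) By (a), only constant coefficients matter. Since $M_{h,1}=U_h/S^1$, the first bound follows from \eqref{eq:U} and Proposition~\ref{prop:circle}. The second follows from the first, from \eqref{eq:U}, and from the exact sequence of the pair.

(c) Let $Y$ be the complex of dimension $D=4h-5$ given by Theorem~\ref{thm:harer}, so that $Y/\Gamma_h\simeq M_h$. It suffices to show that $H^D(Y/\Gamma_h;\F_p)=0$ for every prime $p$. Pull the universal curve back to $Y$. Its quotient by $\Gamma_h$ is homotopy equivalent to $M_{h,1}$. Over a cell $e$ of $Y/\Gamma_h$, the fibre of this quotient is a closed oriented surface $\Sigma/F_e$, where the stabilizer $F_e$ acts faithfully on $\Sigma$. If the incidence number $[e:e']$ is nonzero, then $F_e$ is conjugate to a subgroup of $F_{e'}$, and the fibre over $e$ maps to the fibre over $e'$ with degree $|F_{e'}|/|F_e|$.

The spectral sequence of the filtration by skeleta therefore identifies $H^{D+2}(M_{h,1};\F_p)$ with the cokernel of the matrix
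\[
A'=\Big([e:e']\,\frac{|F_{e'}|}{|F_e|}\Big)_{\dim e=D,\ \dim e'=D-1}
\]
over $\F_p$. By (b), $A'$ is surjective. We must show that $A=([e:e'])$ is surjective. Group the cells according to the $p$-adic valuation of $|F_e|$. Then $A$ is block triangular and $A'$ is block diagonal. Their diagonal blocks agree, up to multiplying rows and columns by units. So the diagonal blocks of $A$ are surjective, and hence so is $A$.
\end{proof}

We can now estimate the contribution of one stratum.

\begin{proposition}\label{prop:stratum}
Let $X$ be an open union of strata in which $M_\sigma$ is closed. Then
\[
\chl(X,X\setminus M_\sigma)\leq4g-4+n+rc(\sigma)-t(\sigma).
\]
\end{proposition}

\begin{proof}
If $\sigma=\emptyset$, this is Theorem~\ref{thm:harer} or Proposition~\ref{prop:tails}. So let $\sigma$ consist of $\nu>0$ curves, and write $t=t(\sigma)$.

For $a\in\sigma$, let $k_a>0$ be the least integer such that $\Gamma^\mu$ contains the twist $T_a^{k_a}$. Note that $k_a=1$ if $a$ bounds a free tail. Let $\Lambda$ be the group generated by the $T_a^{k_a}$, and let $G$ be the stabilizer of $\sigma$ in $\Gamma^\mu$, divided by $\Lambda$. We recall the local structure of the compactification \cite{HK}. The space $(\bigcup_{\sigma'\subseteq\sigma}\T_{\sigma'})/\Lambda$ is a complex manifold on which $G$ acts properly, and its quotient by $G$ agrees with $X$ near $M_\sigma$. The normal bundle of $\T_\sigma$ in it is $E=\bigoplus_aE_a$, where $E_a^{\otimes k_a}$ is the tensor product of the two tangent lines at the node $a$. Let $E^\times$ be the complement of the zero section. By excision, we have to bound $\chl(E/G,E^\times/G)$.

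By Proposition~\ref{prop:smith} we may replace $G$ by its normal subgroup $G^0$ of finite index that fixes every oriented curve of $\sigma$.

Suppose first that all components are free tails. Then $n=0$, and there are two components, of genera $h+h'=g$. We have $G^0=\Gamma_{h,1}\times\Gamma_{h',1}$, and $E/G^0\simeq M_{h,1}\times M_{h',1}$ is simply connected, with no cohomology above degree $4g-8$. Moreover $E^\times/G^0\simeq(U_h\times U_{h'})/S^1$. By \eqref{eq:U} and Proposition~\ref{prop:circle}, this space has no cohomology with field coefficients above degree $4g-7$. So the pair has cohomological dimension at most $4g-6$, as required.

In all other cases, each free tail is attached to a component which is not a free tail. Let $h_1,\dots,h_t$ be the genera of the free tails, and write $\T_\sigma=\prod_i\T_{h_i,1}\times B$. The mapping classes supported in the free tails form a normal subgroup $G_1=\prod_i\Gamma_{h_i,1}$ of $G^0$. Restriction to these tails is a retraction $G^0\to G_1$. Hence $G^0=G_1\times G_2$, where $G_2$ is the kernel of the retraction.

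The group $G_2$ acts properly on $B$, through the product of the pure mapping class groups of the remaining components. By Theorem~\ref{thm:harer} we may replace $B$, equivariantly, by a complex $Y$ with
\[
\dim Y=\sum_v(4h_v-4+m_v)+rc(\sigma)-\sum_i(4h_i-3)
=4g-4+n-2\nu+rc(\sigma)-\sum_i(4h_i-3).
\]

If $a$ does not bound a free tail, then $E_a$ is pulled back from $B$ and $G_1$ acts trivially on it, because mapping classes supported in the tails do not change the twist parameter along $a$. If $a$ bounds the $i$-th free tail, then $E_a$ is the tangent line of that tail, tensored with a line bundle from $B$. So the fibre of $(E/G_1,E^\times/G_1)$ over a point of $Y$ is the product of pairs
\[
(\Phi,\Phi^\times)=\prod_{i=1}^t(L_{h_i},L_{h_i}^\times)\times(\C,\C^*)^{\nu-t}.
\]
By Proposition~\ref{prop:tails} and the K\"unneth formula, $\Phi$ is simply connected and
\[
\chl(\Phi,\Phi^\times)\leq\sum_i(4h_i-2)+2(\nu-t)=\sum_i(4h_i-3)+2\nu-t .
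\]
Over an open cell of $Y/G_2$, the pair $(E/G^0,E^\times/G^0)$ is the product of the cell with the quotient of $(\Phi,\Phi^\times)$ by a finite group. By Proposition~\ref{prop:smith}, this quotient satisfies the same bound. Filtering by the skeleta of $Y/G_2$, we get
\[
\chl(E/G^0,E^\times/G^0)\leq\dim Y+\sum_i(4h_i-3)+2\nu-t=4g-4+n+rc(\sigma)-t.\qedhere
\]
\end{proof}

\begin{theorem}\label{maintheorem}\label{thm:main}
Let $2g-2+n>0$, let $\Gamma^\mu\subseteq\Gamma_{g,n}$ have finite index, and let $\Ss$ be an open set of strata. Put
\[
b(\Ss)=4g-4+n+\max_{\sigma\in\Ss}\big(rc(\sigma)-t(\sigma)\big).
\]
\begin{itemize}
\item[(a)] The cohomology of $M_\Ss$ with coefficients in any local system of abelian groups vanishes above degree $b(\Ss)$. The homotopical dimension of $M_\Ss$ is at most $\max\{b(\Ss),3\}$, and at most $b(\Ss)$ if $M_\Ss$ is simply connected.
\item[(b)] If $\Gamma^\mu=\Gamma_{g,n}$ and $\Ss$ contains a nonseparating curve, then the orbifold $\M_\Ss$ has virtual cohomological dimension at most $b(\Ss)$.
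\end{itemize}
\end{theorem}

\begin{proof}
Add the strata one at a time, in order of increasing number of nodes. Proposition~\ref{prop:stratum} and the exact sequences of pairs give $\chl(M_\Ss)\leq b(\Ss)$. Now (a) follows from Proposition~\ref{prop:wall}.

In case (b) the orbifold is simply connected, as observed in \cite[Appendix A]{Mon}. Indeed, its fundamental group is a quotient of $\Gamma_{g,n}$ in which the nonseparating twists become trivial, and these twists generate $\Gamma_{g,n}$. So its local systems are constant, and its rational cohomology is that of $M_\Ss$.
\end{proof}

\begin{corollary}\label{cor:upper}
For $g\geq2$ and $0\leq r\leq g$, the space $M^{(r)}_{g,n}$ has homotopical dimension at most $4g-6+2n+2r$. For $r\geq1$, the same number bounds the virtual cohomological dimension of $\M^{(r)}_{g,n}$. The space $M^{rt}_{g,n}$ has homotopical dimension at most $4g-6+2n$.
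\end{corollary}

\begin{proof}
Write $2g-2+n=\sum_v(2h_v-2+m_v)$. To the sum $2g-2+n-rc(\sigma)+t(\sigma)$, a rational component contributes $m_v-3\geq0$, and any other component contributes $2h_v+\max\{m_v-2,0\}$. So this sum is at least $2\sum_vh_v\geq2(g-r)$. Hence $b(\Ss)\leq6g-6+2n-2(g-r)$ for every $\Ss$ consisting of surfaces of torus rank at most $r$. This number is smaller than $3$ only for $(g,n,r)=(2,0,0)$. In that case $M_2$ is simply connected, and therefore so is the normal variety $M_2^{ct}$.
\end{proof}

\section{Lower bounds}

In this section all coefficients are rational. Put $N=2g-2+n$ and $d=3g-3+n$. An open union of strata $X$ is a rational homology manifold, so
\[
H^{2d-j}(X)\cong H^{BM}_j(X)\cong H^j_c(X)^*,
\]
where $H^{BM}$ is Borel--Moore homology. Note that $2d-N=4g-4+n$.

\subsection{Compact type, rational tails and torus rank}

\begin{proposition}\label{prop:easy}
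Let $g\geq2$.
\begin{itemize}
\item[(a)] $H^{4g-6+2n+2r}(M^{(r)}_{g,n})\neq0$ for $0\leq r\leq g$.
\item[(b)] $H^{4g-6+2n}(M^{rt}_{g,n})\neq0$ for $g\neq2,4,6$.
\item[(c)] The virtual cohomological dimension of $\M^{rt}_{g,n}$ is at least $4g-5+2n$.
\item[(d)] The virtual cohomological dimension of $\M^{ct}_{g,n}$ is at least $5g-6+2n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We may assume that $r<g$. We use a familiar property of the Chern class $\lambda_{g-r}$ of the Hodge bundle. The complement $Z$ of $M^{(r)}_{g,n}$ is the image of $\ol{\M}_{g-r-1,n+2r+2}$. There the Hodge bundle has a trivial quotient of rank $r+1$, so $\lambda_{g-r}$ pulls back to zero. The cohomology of $\ol{M}_{g,n}$ is pure, so $\lambda_{g-r}$ already restricts to zero on $Z$, by \cite[8.2.5]{Del}. But $\lambda_{g-r}\neq0$, since it has degree $24^{r-g}$ on a family $\ol{\M}_{1,1}^{\,g-r}$ of varying elliptic tails. Hence $H_c^{2(g-r)}(M^{(r)}_{g,n})\neq0$.

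(b), (c) The map $\M^{rt}_{g,n}\to\M_g$ is a bundle whose fibres are compact connected complex manifolds of dimension $n$. The base has no cohomology above degree $4g-5$. So, for any local system $\LL$ on $\M_g$, the terms $E_2^{i,2n}=H^i(\M_g;\LL)$ of the Leray spectral sequence survive when $i\geq4g-6$. Now (c) follows from Theorem~\ref{thm:harer}. Part (b) follows from the theorem of Chan, Galatius and Payne \cite{CGP} that $H^{4g-6}(M_g)\neq0$ for $g=3,5$ and $g\geq7$.

(d) We detect a class in a Tits building, in the spirit of \cite{FP}. Let $\ell\geq3$ be a prime, and let $\Gamma^\mu$ be the kernel of the action on $H_1(\Sigma;\F_\ell)$. The compact type locus $X$ of this level is an unramified cover of $\M^{ct}_{g,n}$, because $\Gamma^\mu$ contains all separating twists. So it suffices to prove that $H^{BM}_g(X)\neq0$.

Let $Z$ be the complement of $X$ in the compactification, and let $\mathcal B$ be the poset of nonzero isotropic subspaces of $H_1(\Sigma;\F_\ell)$. For $z\in Z$, the pinched curves span an element $V(z)\in\mathcal B$. It is constant on strata and can only grow under specialization. Triangulate $Z$ compatibly with the strata, and send the barycenter $z$ of each simplex to $V(z)$. This gives a map $\phi:Z\to|\mathcal B|$ with $\phi(z)\in|\mathcal B_{\supseteq V(z)}|$ for all $z$.

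Choose $g$ disjoint one-holed tori in $\Sigma$ without marked points, and curves $a_i,b_i$ meeting once in the $i$-th torus. Pinch the boundaries of the tori and fix the conformal structure on the rest. Let the $i$-th tail run through the rectangular tori, from the one with $a_i$ pinched to the one with $b_i$ pinched. We obtain a map from the cube $[0,\infty]^g$ to $X\cup Z$ that sends the boundary to $Z$.

The subspaces attached to the proper faces of the cube form an apartment of $\mathcal B$. The complexes $|\mathcal B_{\supseteq V}|$ are cones. So, by the carrier lemma, the restriction of $\phi$ to the boundary of the cube is homotopic to the inclusion of this apartment. The apartment is a nonzero cycle, because it is an embedded $(g-1)$-sphere in a complex of dimension $g-1$. Hence the cube is nonzero in $H_g(X\cup Z,Z)=H_g^{BM}(X)$.
\end{proof}

The proof of (d) also shows that Theorem~\ref{thm:main} would fail if we counted tails that are not free.

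\subsection{Real cells}

In the rest of this section $\Gamma^\mu=\Gamma_{g,n}$, and we describe strata by their dual graphs. Marked points are legs of the graph, and legs count as half-edges. Recall that $H^{BM}_*(M_\tau)$ is the space of $\Aut(\tau)$-coinvariants of $\bigotimes_vH^{BM}_*(M_{h_v,m_v})$.

A cyclic order on $m$ labels determines two \emph{real cells}.
\begin{itemize}
\item[-] In $M_{0,m}$, the points lie on the real projective line in the given order. This cell has dimension $m-3$.
\item[-] In $M_{1,m}$, the surface is $\C^*/q^\Z$ and the points, in the given order, are $1=z_1>\dots>z_m>q>0$. This cell has dimension $m$.
\end{itemize}
Reversing the order does not change the cell. Each cell defines a Borel--Moore class, up to sign.

These surfaces are the doubles of a disc, and of an annulus, with $m$ points on one boundary circle. So the cells lift to Teichm\"uller space. In the augmented Teichm\"uller space their closures are compact polytopes, the associahedron and the halohedron (see \cite{DHV}). The facets correspond to the finitely many curves that are invariant under the reflection.

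In genus zero, a facet is given by cutting the cyclic order into two intervals, which become the special points of two components. In genus one, there are facets in which an interval moves to a new rational component while the complementary interval stays on the torus. In all the other facets the torus acquires a nonseparating node. One of these is obtained by letting $q\to0$ with the $z_i$ fixed, and it is a real cell of $M_{0,m+2}$.

Put $W_m=H^{BM}_{m-3}(M_{0,m})\cong H^{m-3}(M_{0,m})$. It has dimension $(m-2)!$. The following facts are standard.

\begin{lemma}\label{lemma:cells}
\begin{itemize}
\item[(a)] Fix two labels $x,y$. The cells of the cyclic orders $(x,y,w)$, where $w$ is a linear order on the other labels, form a basis of $W_m$. In particular, $W_m$ restricts to the regular representation of $\Sym_{m-2}$, and every cell is nonzero.
\item[(b)] For $m\geq3$, the cells of the cyclic orders up to reversal are linearly independent in $H^{BM}_m(M_{1,m})$.
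\end{itemize}
\end{lemma}

\begin{proof}
For each cell we exhibit a compact torus that meets it transversely in one point and misses the other cells in the list. In (a), put $x=\infty$ and $y=0$, and take the torus $\{|z_{w_i}|=i\}$ modulo rotations.

In (b), let $z_1=1$, write $z_{m+1}=q$, and take the torus $\{|z_{i+1}/z_i|=\varepsilon\}$ with $\varepsilon$ small. On these surfaces the circles $|z|=\text{const}$ are the shortest closed geodesics, and they separate the marked points. A surface in a real cell has a rectangular lattice, and its marked points lie on a closed geodesic parallel to one of the two axes. So this geodesic is orthogonal to the circles. Therefore $q$ and all $z_i$ are positive, and the cyclic order is the given one up to reversal.
\end{proof}

Suppose that all components of $\sigma$ have genus at most one. Cyclic orders at the vertices then give a product cell mapping to $M_\sigma$, of dimension $N-rc(\sigma)$. Every degeneration of $\sigma$ has more rational components than $\sigma$.

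\begin{lemma}\label{lemma:facet}
Let $\tau\notin\Ss$ be such that erasing any one of its curves gives an element of $\Ss$. Let $\sigma$ be one of these elements. Suppose that its components have genus at most one and that $M_\sigma$ is closed in $M_\Ss$. If some product cell of $\sigma$ has exactly one facet in $M_\tau$, and if this facet has nonzero class in $H_*^{BM}(M_\tau)$, then
\[
H^{4g-4+n+rc(\sigma)}(M_\Ss)\neq0 .
\]
\end{lemma}

\begin{proof}
Let $j=N-rc(\sigma)$. The cell maps properly to $M_\Ss$, so it defines a class in $H_j^{BM}(M_\Ss)$. The union $M_\Ss\cup M_\tau$ is open, and $M_\tau$ is closed in it. The connecting map $H_j^{BM}(M_\Ss)\to H_{j-1}^{BM}(M_\tau)$ sends the cell to the signed sum of its facets in $M_\tau$. So the class is nonzero.
\end{proof}

\subsection{Irreducible surfaces}

\begin{proposition}\label{prop:irr}
If $g\geq8$, then $H^{4g-3+n}(M^{irr}_{g,n})\neq0$.
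\end{proposition}

\begin{proof}
Let $\tau$ have two rational vertices $u,v$ joined by $m=g+1\geq9$ edges, with all legs at $v$. Contracting any edge gives the graph $\sigma$ with one rational vertex and $g$ loops. The stratum $M_\sigma$ is closed in $M^{irr}_{g,n}$.

We claim that every product cell of $\tau$ is the only facet in $M_\tau$ of some cell of $\sigma$. Choose an edge $e$. If $n>0$, choose it so that the first leg lies between two consecutive edges at $v$ that are both different from $e$. Cutting the cyclic orders at $e$ gives words $\alpha$ at $v$ and $\beta$ at $u$. Our cell is a facet of the cell of the cyclic word $\alpha\beta$, and we are free to reverse $\beta$.

A facet in $M_\tau$ is a cut into two intervals, each containing one end of every loop, with all legs on the same side. Ignore the legs for a moment. A cut other than $(\alpha,\beta)$ exists only if some proper nonempty initial segments of $\alpha$ and of $\beta$ involve the same set of loops. This cannot happen both for $\beta$ and for its reverse. Otherwise the two sets, being initial segments of $\alpha$, would be nested, and the larger one would be a proper segment of $\beta$ containing both its first and its last letter. So we may assume that the cut is unique when the legs are ignored. By the choice of $e$, the first leg lies on the side of $\alpha$, and hence all legs do. This proves the claim.

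The cells span $W_m$ and $W_{m+n}$. By Lemma~\ref{lemma:facet}, it remains to show that
\[
(W_m\otimes W_{m+n})_{\Aut(\tau)}\neq0 .
\]

If $n\geq2$, then $\Aut(\tau)=\Sym_m$, and $W_{m+n}$ is a free $\Sym_m$-module by Lemma~\ref{lemma:cells}. So the coinvariants are nonzero.

If $n=1$, then again $\Aut(\tau)=\Sym_m$. The fibration $M_{0,m+1}\to M_{0,m}$ gives $W_{m+1}\cong W_m\otimes V$, where $V\oplus\Q$ is the permutation representation. So the coinvariants have dimension
\[
\dim\End_{\Sym_{m-1}}(W_m)-\dim\End_{\Sym_m}(W_m).
\]
This is positive if some irreducible constituent of $W_m$ becomes reducible on $\Sym_{m-1}$, that is, if its Young diagram is not a rectangle. Since $W_m$ is regular on $\Sym_{m-2}$, some constituent has a diagram containing $(m-3,1)$. For $m\geq7$, such a diagram with $m$ boxes is not a rectangle.

If $n=0$, then $\Aut(\tau)=\Sym_m\times\Sym_2$, where $\Sym_2$ exchanges the two factors, possibly with a sign. So the space in question consists of the $\Sym_m$-coinvariants of the symmetric square or of the exterior square of $W_m$. Both are nonzero if some irreducible representation occurs twice in $W_m$, because the irreducible representations of $\Sym_m$ are self-dual. The sum of their dimensions is the number $I_m$ of solutions of $\gamma^2=1$ in $\Sym_m$. We have $I_9=2620<7!$ and $I_{10}=9496<8!$, and the recursion $I_{m+1}=I_m+mI_{m-1}$ gives $I_m<(m-2)!$ for all $m\geq9$. So a repetition must occur.
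\end{proof}

\subsection{Surfaces with at most $k$ rational components}

A \emph{branch} at a vertex is either a leg, or a separating edge together with the subgraph beyond it, provided that all vertices of this subgraph are rational and trivalent. There are branches of any genus carrying any set of legs, except in genus zero with no legs. A branch of genus one with no legs consists of one trivalent vertex with a loop; we call it a \emph{nodal tail}.

\begin{proposition}\label{prop:k}
If $g\geq8$ and $0\leq k\leq N$, then $H^{4g-4+n+k}(M^{\leq k}_{g,n})\neq0$.
\end{proposition}

\begin{proof}
Put $j=N-k$. If $j=0$, the space is compact. If $j=1$, its complement is the finite set of trivalent graphs with rational vertices. This set has more than one point, so $H_1^{BM}\neq0$.

For $j\geq2$ we apply Lemma~\ref{lemma:facet} to a graph $\tau$ with $rc(\tau)=k+1$ whose vertices have genus at most one and whose edges all have a rational endpoint. Contracting any edge of such a graph gives a graph $\sigma$ with $rc(\sigma)=k$. In both constructions below, the edge that we contract leaves all genera at most one, so that $M_\sigma$ is closed in $M^{\leq k}_{g,n}$.

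\smallskip
\emph{The case $2\leq j\leq8$.} Write $j=2m+\epsilon-3$ with $\epsilon\in\{0,1\}$. Then $m\geq2$ and $3\leq m+\epsilon\leq6$. Take two rational vertices $u,v$ joined by $m$ edges. Attach $\epsilon$ nodal tails to $u$. Attach to $v$ a nodal tail $x$, and a branch $y$ of genus $g-m-\epsilon\geq2$ that carries all the legs. The resulting graph $\tau$ has genus $g$, and $N-rc(\tau)=(m+\epsilon-3)+(m-1)=j-1$.

The vertex $v$ is the only one of maximal valence. So every automorphism fixes $u$, $v$, $x$ and $y$, and $\Aut(\tau)$ acts on $W_{m+\epsilon}\otimes W_{m+2}$ through $\Sym_m$. Choose any cyclic order at $u$, and an order $(x,y,w)$ at $v$. By Lemma~\ref{lemma:cells}(a), the cell at $v$ is a free generator of $W_{m+2}$ over $\Q\Sym_m$ and the cell at $u$ is nonzero. So their product is nonzero in the coinvariants.

Let $\sigma$ be obtained by contracting the edge that leads to $x$. In the cyclic order at $v$, replace $x$ by the two ends of the resulting loop. The graph $\sigma$ has one trivalent vertex with a loop fewer than $\tau$. The only facet that creates such a vertex is the one that splits off this loop. So Lemma~\ref{lemma:facet} applies.

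\smallskip
\emph{The case $j\geq9$.} If $n=k=0$, put $m=g-1$. Otherwise put $m=\min\{g-1,\lfloor(j-1)/2\rfloor\}$. Let $s=j-2m$. In the first case $s=0$ and $m\geq7$. In the second case $m\geq4$ and
\[
1\leq s\leq g-1-m+n .
\]
Indeed, if $m=g-1$, the upper bound says that $j\leq N$. If $m<g-1$, then $s\leq2$, and the upper bound could only fail for $m=g-2$, $n=0$ and $s=2$. This would mean that $n=k=0$.

Take a vertex $u$ of genus one and a rational vertex $v$, joined by $m$ edges with half-edges $b_i$ at $u$ and $a_i$ at $v$. Attach to $v$ a loop with half-edges $x,y$. Attach to $v$ also $s$ branches $c_1,\dots,c_s$, of total genus $g-1-m$, that carry all the legs; this is possible by the inequality above. The resulting graph $\tau$ has genus $g$, and $N-rc(\tau)=m+(m+s-1)=j-1$. At $v$ we choose the cyclic order
\[
(x,y,w),\qquad w=(a_1,c_1,\dots,c_s,a_2,a_3,\dots,a_m).
\]
At $u$ we choose $(b_1,\dots,b_m)$ if $s>0$, and $(b_1,\dots,b_{m-2},b_m,b_{m-1})$ if $s=0$.

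Every automorphism of $\tau$ fixes $u$, $v$ and the set $\{x,y\}$. So $\Aut(\tau)$ permutes, up to sign, the linearly independent product cells given by Lemma~\ref{lemma:cells}. Suppose that an automorphism preserves our cell. If it fixes $x$ and $y$, then it fixes $w$, and hence all half-edges at $u$ and at $v$. If it exchanges $x$ and $y$, then it reverses $w$. For $s>0$ this is impossible, since it would exchange $c_1$ with $a_{m-1}$. For $s=0$ it is impossible too, since it would send the adjacent letters $b_2,b_3$ to the nonadjacent letters $b_{m-1},b_{m-2}$. So the stabilizer of our cell acts trivially, and the cell is nonzero in the coinvariants.

Let $\sigma$ be obtained by contracting the third edge. Our cell is a facet of the genus one cell of the cyclic word
\[
x\,y\,a_1\,c_1\cdots c_s\,a_2\ \beta\ a_4\cdots a_m ,
\]
where $\beta=b_2b_1\cdots b_4$ lists the $m-1$ half-edges at $u$ other than $b_3$, going around from $b_2$ to $b_4$.

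Consider any facet in $M_\tau$. The letters that stay on the torus form an interval $J$ of length $m-1$, which contains no $c_i$ and does not contain both ends of any loop. The pairs $xy$, $a_2b_2$ and $b_4a_4$ are adjacent ends of loops. So $J$ is contained in one of the three words
\[
y\,a_1\,c_1\cdots c_s\,a_2,\qquad\beta,\qquad a_4\cdots a_m\,x .
\]
The last word has only $m-2$ letters. In the first, an interval avoiding the $c_i$ has at most $2$ letters if $s>0$, and at most $3$ if $s=0$; in both cases this is less than $m-1$. Hence $J=\beta$, and Lemma~\ref{lemma:facet} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
The upper bounds for the coarse spaces follow from Corollary~\ref{cor:upper} in the first three rows and from Theorem~\ref{thm:main} in the last two. The upper bounds for the orbifolds follow from Corollary~\ref{cor:upper} in the third row and from Theorems~\ref{thm:mondello} and~\ref{thm:harer} in the others. An orbifold and its coarse space have the same rational cohomology, so the lower bounds are Propositions~\ref{prop:easy}, \ref{prop:irr} and~\ref{prop:k}.
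\end{proof}

\appendix
\section{About low genus}\label{app}

Rational cohomology injects under finite surjective maps of normal varieties. So, for $g\geq8$, the values in the last two rows of Corollary~\ref{cor:table} hold at every level. Some restriction on the genus is needed, since $M^{\leq0}_{1,1}$ is the affine line. The restriction disappears if we are allowed to choose the level.

\begin{proposition}
Let $2g-2+n>0$ and $0\leq k\leq2g-2+n$, with $k\geq1$ if $g=0$. For all subgroups of finite index contained in a suitable one, the preimage of $M^{\leq k}_{g,n}$ has nonzero rational cohomology in degree $4g-4+n+k$. Likewise, the preimage of $M^{irr}_{g,n}$ has nonzero rational cohomology in degree $4g-3+n$.
\end{proposition}

\begin{proof}
It suffices to find one such level, and we may assume that the space is not compact. Choose a multicurve $\tau$ all of whose components are rational, as follows. For $M^{\leq k}_{g,n}$, let it have $k+1$ components. For $M^{irr}_{g,n}$, let it have two components, joined by all $g+1$ nodes. Erasing any curve of $\tau$ gives a member of our open set of strata.

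Let $\sigma$ be obtained by erasing a curve that joins two different components, or any curve if $k=0$. Then $M_\sigma$ is closed in our space. There is a product cell in $\T_\sigma$ that has a real cell of $\T_\tau$ as a facet. Its facets lie in finitely many distinct strata $\T_{\sigma\cup\{b\}}$.

The fundamental group of the complement of the marked points in $\Sigma$ is conjugacy separable \cite{Ste}. So it has a finite characteristic quotient in which the curves of $\sigma$ and the curves $b$, each with both orientations, are pairwise nonconjugate. Let $\Gamma^\mu$ be the kernel of the outer action of $\Gamma_{g,n}$ on this quotient. An element of $\Gamma^\mu$ that sends one of these oriented curves to a curve of the same list must fix it.

It follows that, at level $\mu$, exactly one facet lies in $M_\tau$. It also follows that the stabilizer of $\tau$ acts trivially on its dual graph, so that $M_\tau$ has a finite map to $\prod_vM_{0,m_v}$. This map sends the facet to a product of real cells, whose class is nonzero by Lemma~\ref{lemma:cells}. The proof of Lemma~\ref{lemma:facet} now applies at level $\mu$.
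\end{proof}

\begin{thebibliography}{MSS13}

\bibitem[AM14]{AMP} J. Aramayona and C. Mart\'inez-P\'erez, \emph{The proper geometric dimension of the mapping class group}, Algebr. Geom. Topol. \textbf{14} (2014), 217--227.

\bibitem[Arm68]{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem[BFP24]{BFP} J. Bergstr\"om, C. Faber and S. Payne, \emph{Polynomial point counts and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math. \textbf{199} (2024); arXiv:2206.07759.

\bibitem[Bra26]{Bra} A. Bradford, \emph{Low-weight compactly supported cohomology of $\M_{g,n}^{ct}$ and the extended Torelli morphism}, arXiv:2610.22809.

\bibitem[Bre72]{Bre} G. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[CGP21]{CGP} M. Chan, S. Galatius and S. Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\M_g$}, J. Amer. Math. Soc. \textbf{34} (2021), 565--594.

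\bibitem[Cha13]{Cha} C. Chaudhuri, \emph{The cohomological excess of certain moduli spaces of curves of genus $g$}, arXiv:1302.5405.

\bibitem[CFP12]{CFP} T. Church, B. Farb and A. Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012), 5025--5030.

\bibitem[Del74]{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DHV11]{DHV} S. Devadoss, T. Heath and W. Vipismakul, \emph{Deformations of bordered surfaces and convex polytopes}, Notices Amer. Math. Soc. \textbf{58} (2011), 530--541.

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FP20]{FP} N. Fullarton and A. Putman, \emph{The high-dimensional cohomology of the moduli space of curves with level structures}, J. Eur. Math. Soc. \textbf{22} (2020); arXiv:1610.03768.

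\bibitem[Har86]{Har} J. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

\bibitem[Hat02]{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[HK14]{HK} J. Hubbard and S. Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. \textbf{98} (2014), 261--313.

\bibitem[Mon08]{Mon} G. Mondello, \emph{A remark on the homotopical dimension of some moduli spaces of stable Riemann surfaces}, J. Eur. Math. Soc. \textbf{10} (2008), 231--241.

\bibitem[MSS13]{MSS} S. Morita, T. Sakasai and M. Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. \textbf{162} (2013), 965--1002.

\bibitem[RV04]{RV} M. Roth and R. Vakil, \emph{The affine stratification number and the moduli space of curves}, CRM Proc. Lecture Notes \textbf{38} (2004); arXiv:math/0406384.

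\bibitem[Ste72]{Ste} P. Stebe, \emph{Conjugacy separability of certain Fuchsian groups}, Trans. Amer. Math. Soc. \textbf{163} (1972), 173--188.

\bibitem[Wal65]{Wal} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}

\end{document}
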